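# Activity Identification of Forward–Backward Splitting without Non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Forward–Backward (FB) method for minimizing the sum of a convex quadratic and a convex semi-algebraic function. Finite identification of an active manifold is known under a non-degeneracy condition. When this condition fails, the iterates were only known to stay in a union of manifolds. We prove that, for every step-size up to the inverse of the Lipschitz constant, the iterates (i) enter a single manifold after finitely many iterations and never leave it, and (ii) converge at an exact asymptotic rate. Neither non-degeneracy, nor restricted injectivity, nor partial smoothness is assumed, and the bound on the step-size is sharp. In particular the support (Lasso), the block support (group Lasso), the jump set (total variation) and the rank (nuclear norm) of the iterates always become constant. These results follow from a general theorem: a bounded proximal sequence of a semi-algebraic function, convex or not, eventually lies inside or outside any given semi-algebraic set.

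## 1 Introduction

### 1.1 Non-smooth optimization

Regularized least squares is the standard model for linear inverse problems in imaging, statistics and machine learning. It is an instance of

$$\min_{x\in\mathbb R^n}\ \Phi(x)\overset{\rm def}=F(x)+R(x),\tag{$\mathcal P$}$$

where

**(H.1)** $R$ is proper, convex, lower semi-continuous and definable;

**(H.2)** $F$ is a convex quadratic, and $\nabla F$ is $\frac1\beta$-Lipschitz;

**(H.3)** $\mathrm{Argmin}(\Phi)\ne\emptyset$.

Throughout, *definable* refers to a fixed polynomially bounded o-minimal structure on the real field [6]. The reader may take it to mean semi-algebraic, or globally subanalytic. The $\ell_1$, $\ell_{1,2}$, $\ell_\infty$ and nuclear norms, total variation, and the indicator of the semidefinite cone all satisfy (**H.1**).

### 1.2 Forward–Backward splitting and identification

The FB method iterates

$$x_{k+1}=\mathsf T(x_k)\overset{\rm def}=\mathrm{prox}_{\gamma R}\big(x_k-\gamma\nabla F(x_k)\big),\tag{1.1}$$

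and converges to a minimizer $x^\star$ for $\gamma\in]0,2\beta[$. Liang, Fadili and Peyré [15] proved that if $R$ is partly smooth at $x^\star$ relative to a manifold $\mathcal M_{x^\star}$ and

$$-\nabla F(x^\star)\in\mathrm{ri}\big(\partial R(x^\star)\big),\tag{ND}$$

then $x_k\in\mathcal M_{x^\star}$ for large $k$. Their local rates and acceleration procedures rest on this fact. They single out the relaxation of (ND) as a difficult problem [15, Remark 3.5]. The condition involves the unknown solution, and [8] argues that it is too stringent for many inverse problems.

Without (ND), the iterates need not reach $\mathcal M_{x^\star}$. For $F=\frac12(x-1)^2$, $R=|x|$, $\gamma<1$ and $x_0>0$, one has $x_k=(1-\gamma)^kx_0>0=x^\star$. The question is whether the iterates still settle on *some* manifold, or whether they can switch between manifolds forever.

### 1.3 Contributions

**Unconditional identification** For $\gamma\in]0,\beta]$ and any finite definable partition of $\mathbb R^n$, one piece contains all but finitely many iterates (Theorem 2.3). For each $\gamma\in]\beta,2\beta[$ this fails already for a Lasso in the plane (Proposition 2.5).

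**Non-oscillation of proximal sequences** Our main result, Theorem 2.2, is the same statement for any bounded proximal sequence of a definable function. It needs no convexity or smoothness, and it also covers gradient descent.

**Exact local rates** Every definable function of the FB iterates is eventually monotone, and the ratio of successive errors has a limit. For polyhedral $R$, the exact linearization found in [15] holds on the identified manifold with no further hypothesis (Theorem 3.1).

### 1.4 Related work

Identification under (ND) is developed in [11, 15]. The closest result without it is due to Fadili, Malick and Peyré [8]: for mirror-stratifiable $R$, the stratum of $x_k$ eventually lies between two strata determined by $x^\star$ and $-\nabla F(x^\star)$. For degenerate primal-dual problems, [5] identifies a union of manifolds. Neither result excludes infinitely many switches. The support of the limit can be recovered by additional thresholding [18], and [2] studies the limit direction of generic gradient descent.

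Theorem 2.2 is the counterpart, for proximal sequences, of the finiteness conjecture of Moussu and Kurdyka for analytic gradient flows; see [13] for its statement and [13, 17, 9] for low-dimensional cases. We use no result about flows. A proximal map may be set-valued and non-invertible, and one step may cross many orders of magnitude, so a sequence cannot simply be interpolated by a curve.

Several ingredients are borrowed. Step 3 of Proposition B.2 is the talweg argument of [12, 3], in the spirit of the control functions of [13] and of their discrete use in [1]. Adding a squared step to the objective is a device from the analysis of inertial methods [16]. Lemma A.3 is an estimate of the kind used for Lipschitz stratifications [10], and Lemma A.4 is a multi-parameter relative of the sweeping theorem of [4].

### 1.5 Notations

The Euclidean norm is $|\cdot|$, and $\mathrm{prox}_f(x)=\mathrm{Argmin}\{f+\frac12|\cdot-x|^2\}$. We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ if also $v\lesssim u$. The positive constants $C$ and $c_0$ may change from line to line.

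**Paper organization** Identification is treated in Section 2 and local convergence in Section 3. The proof of Theorem 2.2 is given in Sections A–C.

## 2 Finite activity identification

### 2.1 Non-oscillation

**Definition 2.1.** A sequence is *non-oscillating* if every definable set contains either finitely many of its terms or all but finitely many.

A definable image of a non-oscillating sequence is non-oscillating. A real non-oscillating sequence has a limit in $[-\infty,+\infty]$.

**Theorem 2.2 (Non-oscillation).** *Let $f:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ be proper and definable. Every bounded sequence with $x_{k+1}\in\mathrm{prox}_f(x_k)$ for all $k$ is non-oscillating.*

See Section C for the proof. It approximates the sequence by definable manifolds of increasing dimension. At each stage, the rescaled normal displacement is a descent sequence for a slowly varying potential, and hence converges.

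### 2.2 Finite time activity identification

**Theorem 2.3 (Unconditional identification).** *Suppose that (**H.1**)–(**H.3**) hold and $\gamma\in]0,\beta]$. Then the sequence (1.1) is non-oscillating. In particular, for every finite partition of $\mathbb R^n$ into definable sets, there are a piece $\mathcal M$ and an integer $K$ such that $x_k\in\mathcal M$ for all $k\ge K$.*

**Proof.** Write $x-\gamma\nabla F(x)=Gx+c$, where $G=\mathrm{Id}-\gamma\nabla^2F\succeq0$. We have $\mathrm{prox}_{\gamma R}=\nabla h$ for the convex definable function $h=(\gamma R+\frac12|\cdot|^2)^*$. Put $u_k=G^{1/2}x_k$ and $\varphi(u)=h(G^{1/2}u+c)$. Then $u_{k+1}=\nabla\varphi(u_k)$, so $u_{k+1}\in\mathrm{prox}_f(u_k)$ with $f=\varphi^*-\frac12|\cdot|^2$. Theorem 2.2 applies to $(u_k)$, and $x_{k+1}=\nabla h(G^{1/2}u_k+c)$ is a definable function of $u_k$. ☐

**Remark 2.4.**

(i) One may partition by sign pattern, block support, jump set or rank. In general, $\mathrm{dom}\,R$ has a finite definable partition into $C^2$ manifolds on which $R$ is $C^2$. The identified piece may depend on $x_0$, and $x^\star$ belongs to its closure.

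(ii) For $\gamma<\beta$, an FB step minimizes $\gamma\Phi+\frac12|G^{1/2}(\cdot-x_k)|^2$. So the theorem also holds for bounded FB sequences with non-convex definable $R$, such as iterative hard thresholding.

(iii) If $R=0$, then $F$ may be any definable function with $\frac1\beta$-Lipschitz gradient, provided the sequence is bounded. Take $\varphi=\frac12|\cdot|^2-\gamma F$ and $u_k=x_k$.

### 2.3 Sharpness of the step-size

**Proposition 2.5.** *For each $\gamma\in]\beta,2\beta[$ there is an instance of $(\mathcal P)$ in $\mathbb R^2$, with $R=\|\cdot\|_1$ and $F$ strongly convex, on which the support of $x_k$ changes at every iteration.*

**Proof.** Let $p=\frac12(\gamma/\beta-1)$, $G=p\begin{bmatrix}-1&1\\1&-1\end{bmatrix}$ and $x^\star=(1,0)$. Define $F$ by $\nabla F(x^\star)=-(1,1)$ and $\nabla^2F=(\mathrm{Id}-G)/\gamma$, whose eigenvalues are $1/\gamma$ and $1/\beta$. For small $u=x-x^\star$, an FB step replaces $u$ by $((Gu)_1,\max\{(Gu)_2,0\})$. For small $t>0$ this gives $(t,0)\mapsto(-pt,pt)\mapsto(2p^2t,0)$. ☐

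## 3 Local convergence

**Theorem 3.1.** *Under the assumptions of Theorem 2.3, the following holds.*

(i) *For every definable $h:\mathbb R^n\to\mathbb R$, the sequence $h(x_k)$ is eventually monotone.*

(ii) *Either $x_k=x^\star$ for large $k$, or the limits*
$$v=\lim\frac{x_k-x^\star}{|x_k-x^\star|},\qquad\rho=\lim\frac{|x_{k+1}-x^\star|}{|x_k-x^\star|}\in[0,1]$$
*exist, and $\mathsf T'(x^\star;v)=\rho v$. Thus the convergence is Q-linear unless $\mathsf T'(x^\star;v)=v$.*

(iii) *Let $R$ be polyhedral, and partition its domain into relatively open polyhedra on which it is affine. If $T$ is the direction space of the identified one, then for $k\ge K$,*
$$x_{k+1}-x^\star=\mathrm P_T(\mathrm{Id}-\gamma\nabla^2F)\mathrm P_T(x_k-x^\star).$$

**Proof.** (i) The sign of $h(\mathsf T(x_k))-h(x_k)$ is eventually constant.

(ii) Both quotients are bounded definable functions of $x_k$, so they converge. The map $\mathsf T$ is non-expansive and definable, hence directionally differentiable, and $(\mathsf T(x_k)-x^\star)/|x_k-x^\star|\to\mathsf T'(x^\star;v)$.

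(iii) All subgradients of $R$ on $\mathcal M$ have the same projection on $T$. Hence $\mathrm P_T(Gx_k+c-x_{k+1})$ is constant for $k\ge K$. Subtract its limit and use $x_k-x^\star\in T$. ☐

## 4 Discussion and conclusion

For regularized least squares and $\gamma\le\beta$, identification always occurs. The role of (ND) is to guarantee that the identified manifold is that of the solution. Our proof gives no bound on $K$. It does not cover inertia or varying step-sizes, nor a non-quadratic $F$ combined with a non-smooth $R$. In the last case FB is a proximal method only for a Bregman distance, whereas Section C uses Euclidean identities.

## A Definable families

We use cell decomposition, definable choice and uniform finiteness freely [6]. In particular, the curves of a bounded definable family have uniformly bounded length. We need two further results.

**Fact A.1 (Preparation [7]).** For a definable $u(s,t)$ on $\mathbb R^p\times\mathbb R$, there is a finite definable partition on each piece of which $u=A(s)|t-\vartheta(s)|^q\,\omega(s,t)$. Here $A$, $\vartheta$, $\omega$ and the power function are definable, $t\ne\vartheta(s)$, and $|\omega-1|<\frac12$.

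**Fact A.2 (Quasi-convex decomposition [14]).** Every definable subset of $\mathbb R^p$ has a finite definable partition such that any two points of a piece are joined within it by a definable path of length at most $C_p$ times their distance.

**Lemma A.3.** (i) *For a definable $u(s,t)$, there is a definable set $Z$ with finite non-empty fibres $Z_s$ such that $|\partial_tu|\le C|u|/\mathrm{dist}(t,Z_s)$ off $Z$.*

(ii) *For a definable $u$ on $\mathbb R^p$, there is a closed definable set $Z$ of dimension less than $p$ such that $|\nabla u|\le C|u|/\mathrm{dist}(\cdot,Z)$ off $Z$.*

**Proof.** Let $Z_s$ contain the centres $\vartheta(s)$ of Fact A.1. Add points so that each remaining interval lies in one piece, with $u$ either zero on it, or $C^1$ and non-vanishing with $|\partial_tu/u|$ monotone. Let $\tau=\mathrm{dist}(t,Z_s)$. On $[t-\tau/2,t+\tau/2]$, $\log|u|$ varies by at most a constant. On one half of this interval, $|\partial_tu/u|$ is at least its value at $t$. This proves (i). For (ii), apply (i) to each coordinate. ☐

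**Ends** Let $\mathcal B$ be a bounded definable $C^2$ manifold. An *end* $\mathfrak p$ of $\mathcal B$ is an ultrafilter of definable subsets of $\mathcal B$, all of full dimension. A property holds *near* $\mathfrak p$ if it holds on some member. The symbols $a\to\mathfrak p$, $O$ and $o$ refer to this filter, and a sequence *follows* $\mathfrak p$ if it eventually lies in every member. A definable set that meets every member is a member.

A *germ* is a definable function given near $\mathfrak p$. Near $\mathfrak p$ it is $C^2$ and has constant sign, and it has a limit in $[-\infty,+\infty]$.

We shall use the following *section principle*, for $\dim\mathcal B\ge1$. Given a definable family of non-empty sets $Z_a$, a definable $O$ or $o$ estimate that holds along every definable section $a\mapsto z(a)\in Z_a$ holds uniformly on $Z_a$. Indeed, one can choose a section on which the ratio of the two sides is at least half its supremum, or exceeds a given unbounded germ.

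A *gauge* is a function $N(a,a')=\sum_i|u_i(a)-u_i(a')|$ built from finitely many bounded definable functions on $\mathcal B$. Sums and positive multiples of gauges are gauges, and $N(a,a')\to0$ as $a,a'\to\mathfrak p$.

**Lemma A.4.** *Let $(A_a)$ be a definable family of non-empty subsets of a fixed open ball. There is a gauge $N$ such that, for $a,a'$ near $\mathfrak p$, every point of $A_{a'}$ is within $N(a,a')$ of a point of $A_a$.*

**Proof.** On the ball, $D(a,v)=\mathrm{dist}(v,A_a)$ is bounded and 1-Lipschitz in $v$. For $a$ near $\mathfrak p$ it is jointly continuous [6, Chapter 6, §2], and it is $C^1$ on an open definable set $\mathcal G$ with dense fibres. Along a differentiable section $v(a)$ of $\mathcal G$,

$$|\partial_aD(a,v(a))h|\le|\mathrm d[D(\cdot,v(\cdot))]h|+|\mathrm dv\,h|.\tag{A.1}$$

The set $E_a=\{\partial_aD(a,v):(a,v)\in\mathcal G\}$ is bounded for $a$ near $\mathfrak p$. Otherwise there would be, over a coordinate box, a definable family of sections $v_\tau$ with $|\partial_aD|\ge\tau$ for every $\tau$. But by uniform finiteness, the derivatives on the right of (A.1) have integrals over the box that are bounded independently of $\tau$.

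Choose definably in $E_a$ a basis of its span whose volume is at least half the supremum. By Cramer's rule, all elements of $E_a$ have coordinates at most 2 in absolute value. Applying (A.1) to the basis gives bounded germs $u_i$ with $|\partial_aD\,h|\le\sum_i|\mathrm du_i\,h|$ on $\mathcal G$.

Apply Fact A.2 to the graph of $(u_i)$. On a smaller member, any $a,a'$ are joined by a definable path with $\sum_i\int|\mathrm du_i|\le\frac12N(a,a')$, where $N$ is a multiple of the gauge built from the $u_i$ and the coordinates of $a$. By Fubini's theorem, $|D(a,v)-D(a',v)|\le\frac12N(a,a')$ for almost all $v$, hence for all $v$. Since $N(a,a')>0$ for $a\ne a'$, the claim follows. ☐

## B Descent systems

Consider a definable set of *states* $z$, with bounded definable maps

$$a,a^-\in\mathcal B,\qquad y,y^-\in\mathbb R^p,\qquad W\in\mathbb R,\qquad\nu\ge0.$$

Put $w=|y-y^-|$, and $N(z)=N(a^-,a)$ for a gauge $N$. A *fibre* is a level set of $a$. Tildes and primes mark the quantities attached to states $\tilde z$ and $z'$. We are also given a relation "$z$ succeeds $z'$", and a *chain* is a finite sequence of successive states.

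**Definition B.1.** These data form a *descent system* at $\mathfrak p$ if the fibres near $\mathfrak p$ are non-empty and the following holds uniformly as $a\to\mathfrak p$, for $z,\tilde z$ in the same fibre.

**(D.1)** $|\mathrm dW|\le w|\mathrm dY|$ along definable curves in a fibre, for some bounded definable map $Y$.

**(D.2)** $a^-\to\mathfrak p$, and $N(a^-,\tilde a^-)=o(w+\tilde w+|W-\tilde W|)$ for every gauge $N$.

**(D.3)** $\tilde W-W\ge c_0(w^2+\tilde w^2)-C|y^--\tilde y|^2$.

**(D.4)** $\nu\le N_0(z)+o(w)$ for some gauge $N_0$.

**(D.5)** If $z$ succeeds $z'$ and also $a'\to\mathfrak p$, then $|y^--y'|\le\nu+\nu'$, and $N(a^-,a')=o(\nu+\nu')$ for every gauge $N$.

**Proposition B.2.** *In a descent system there are a gauge $N_1$ and finitely many germs, which cut the range of $W$ into intervals called zones, with the following properties near $\mathfrak p$. Put $e=w+N_1(z)$.*

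(i) *States in the same fibre and zone satisfy $|W-\tilde W|\lesssim e+\tilde e$.*

(ii) *Along a chain the zone never goes up, and $\sum e\le C$. For every gauge $N$, $\sum N(z)\to0$ uniformly as the member containing the bases of the chain shrinks.*

(iii) *Let $L$ and $\Delta>0$ be germs. Either, for some $\tau\in]0,1[$, the inequality $W\le L+\tau\Delta$ propagates along all chains near $\mathfrak p$; or there is a gauge $N$ such that $\Delta\le N(z)+o(w+|W-L|)$ for all states.*

**Proof.** *Step 1: equivalent levels.* For a bounded germ $u$, let $\epsilon(a)=o(1)$ be the best constant in (**D.2**) for the gauge built from $u$. For a germ $c$, let $u^c(a)$ be the infimum over the fibre of $u(a^-)+\epsilon(w+|W-c|)$. Then

$$|u(a^-)-u^c(a)|\le\epsilon(w+|W-c|),\qquad|u^c-u^{\tilde c}|\le\epsilon|c-\tilde c|.\tag{B.1}$$

For a gauge $N$ built from $(u_i)$, put $N[c]=\sum_i|u_i-u_i^c|$. It follows that

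$$N(z)-N[c]=o(w+|W-c|),\qquad N[c]-N[\tilde c]=o(|c-\tilde c|).\tag{B.2}$$

Write $c\sim\tilde c$ if $|c-\tilde c|\le N[c]$ for some gauge $N$. By (B.2), this is an equivalence relation with convex classes.

*Step 2: transport.* Let $V$ be a bounded definable map on states. We claim that there is a gauge $N$ such that, whenever $z$ succeeds $z'$, some $\tilde z$ in the fibre of $z$ satisfies

$$|V(\tilde z)-V(z')|\le N(z)+\nu+\nu',\qquad\tilde W-W\ge c_0(w^2+\tilde w^2)-N(z)^2.\tag{B.3}$$

Apply Lemma A.4 to the images of the fibres under $(y,\nu,V)$. We get $N\ge N_0$ and a state $\tilde z$ whose image is within $\chi=N(a',a)$ of that of $z'$. With $\omega=w+\tilde w+|\tilde W-W|$, the axioms give

$$\chi\le N(z)+o(\nu+\nu'),\qquad\nu\le N(z)+o(\omega),\qquad\nu'\le\tilde\nu+\chi\le N(z)+\chi+o(\omega).$$

Hence $|y^--\tilde y|\le\chi+\nu+\nu'\lesssim N(z)+o(\omega)$. Insert this in (**D.3**). Since $W$ is bounded, the term $o(\omega^2)$ can be absorbed, and enlarging $N$ gives (B.3). Note that integer-valued components of $V$ are preserved exactly.

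*Step 3: critical levels.* Let $\mu(a,t)$ be the infimum of $w$ over the states of the fibre with $W=t$. For $\tau>0$, a definable choice of such states with $w\le\max\{2\mu,\tau\}$ satisfies $1\le\max\{2\mu,\tau\}|\partial_tY|$ by (**D.1**). The length of $Y$ is bounded uniformly in $\tau$, so $\mu(a,\cdot)$ has only finitely many zeros.

Elsewhere choose states with $w\le2\mu$, and put $\varpi=2\sum_i|\partial_tY_i|$, with $\varpi=0$ at levels that are not attained. Its primitive in $t$ is bounded and definable. There are finitely many germs $c_j$, including a lower and an upper bound for $W$, between which $\varpi$ is monotone and $w\,\varpi(a,W)\ge1$. Monotonicity gives $\varpi(a,t)\,\mathrm{dist}(t,\{c_j\})\lesssim1$. Therefore

$$\mathrm{dist}(W,\{c_j\})\lesssim w.\tag{B.4}$$

*Step 4: barriers.* If a germ $L$ is equivalent to no $c_j$, then $W\le L$ propagates. Indeed, suppose that it holds for $z'$ and fails for $z$, and transport its indicator. Then $\tilde W\le L<W$, so $w+|W-L|\lesssim N(z)$ by (B.3). For the $c_j$ nearest to $W$, (B.4) and (B.2) give $|L-c_j|\lesssim N(z)\lesssim N[c_j]$. This is false near $\mathfrak p$.

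If the first alternative of (iii) fails, two of the germs $L+\tau\Delta$ are therefore equivalent to the same $c_j$. Then (B.2) gives the second alternative.

Choose one representative from each class met by the $c_j$. Take the midpoints of consecutive representatives as the boundaries of the zones. They are equivalent to no $c_j$, so the zone never goes up.

Choose $N_1\ge N_0$ so that each $c_j$ is within $\eta_1=N_1[\ell]$ of its representative $\ell$. This width is negligible compared with the distance from $\ell$ to the other representatives. In the zone of $\ell$, (B.4) and (B.2) give

$$|W-\ell|\lesssim w+\eta_1\lesssim e,\tag{B.5}$$

which proves (i).

*Step 5: a Lyapunov function.* Let $z$ succeed $z'$, both in the zone of $\ell$. Call *error* any quantity bounded by $N(z)+C(\nu+\nu')$ for a fixed gauge $N$. The increment of a bounded germ from $a'$ to $a$ is an error.

Define $\psi(a,\cdot)$ on the zone as follows. It vanishes for $|t-\ell|\le\eta_1$. Elsewhere, $\partial_t\psi$ is the supremum of $\varpi$ between $t$ and the boundary of the zone on the same side. On each side this supremum is either $\varpi$ or its boundary value, so $\psi$ is definable and bounded.

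Transport $\psi$ and the zone, with a gauge $N_2\ge N_1$. If $\tilde W<W$, then (B.2), (B.3) and (B.5) place both $W$ and $\tilde W$ within $\eta_2=CN_2[\ell]\ge\eta_1$ of $\ell$. Let $\pi$ be the projection of $\mathbb R$ on $[\ell-\eta_2,\ell+\eta_2]$, and put $U_1=\psi(a,W)-\psi(a,\pi W)$. In all cases $U_1(z)\le U_1(\tilde z)$. Since $U_1$ is a Lipschitz function of $\psi(a,W)$ and of the germs $\psi(\cdot,\ell\pm\eta_2)$,

$$U_1(z)\le U_1(z')+\text{error}.\tag{B.6}$$

Next transport $U_1$, the zone and $(\pi W-\ell)/\eta_2$, with a gauge $N_3\ge N_2$ such that $\eta_3=N_3[\ell]\ge\eta_2$. Let $\tilde z$ now denote the resulting state, and put

$$U=U_1+(\pi W-\ell)/\eta_3 .$$

If $\eta_2=0$, both quotients are omitted. The function $U$ is bounded, and $|U(\tilde z)-U(z')|$ is an error because $\eta_2/\eta_3$ is a bounded germ. Fix a large constant $C'$.

- Suppose $w+\tilde w\le C'N_3(z)$. Then $w$ is an error, and $N_3(z)\lesssim\eta_3$ by (B.2) and (B.5). Hence $(\pi W-\pi\tilde W)/\eta_3\le N_3(z)^2/\eta_3\lesssim N_3(z)$. With (B.6), $U(z)\le U(z')+\text{error}$.
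- Otherwise $\tilde W-W\gtrsim(w+\tilde w)^2$ and $\eta_3\lesssim w+\tilde w$. Between the levels $W$ and $\tilde W$, the slope of $U$ is $1/\eta_3$ inside the range of $\pi$, and at least $1/\max\{w,\tilde w\}$ outside it. Hence $U(\tilde z)-U(z)\gtrsim w$.

In both cases $c_0w\le U(z')-U(z)+\text{error}$. Summing along a chain in the zone and using (**D.4**), we obtain a gauge $N_4$ with

$$\textstyle\sum e\le C+\sum N_4(z).\tag{B.7}$$

*Step 6: motion of the base.* For a bounded germ $u$, (B.1), (B.5) and (**D.5**) give

$$u(a)-u(a')=(u-u^\ell)(a)+o(e+e').$$

The germ $u-u^\ell$ has constant sign, and the left side telescopes to $o(1)$. So $\sum|u-u^\ell|=o(1+\sum e)$. By (B.2), $\sum N(z)=o(1+\sum e)$ for every gauge $N$. Together with (B.7), and since a chain visits each zone at most once, this proves (ii). ☐

## C Proof of Theorem 2.2

### C.1 The induction

A *step* is a pair $(x^-,x)$ with $x\in\mathrm{prox}_f(x^-)$. Any two steps satisfy

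$$f(\tilde x)-f(x)\ge\tfrac12|x-x^-|^2-\tfrac12|\tilde x-x^-|^2.\tag{C.1}$$

Consequently $\langle x^--\tilde x^-,x-\tilde x\rangle\ge0$. Also $\mathrm df=\langle x^--x,\mathrm dx\rangle$ along any family of steps on which $x$ and $f(x)$ are differentiable.

The steps in a large ball form a descent system over a one-point base, with $y=x$, $y^-=x^-$, $W=f(x)+w^2/4$ and $\nu=0$. Hence $x_k$ converges to a point $x^\star$.

Suppose that $(x_k)$ oscillates. Call a non-empty definable set $S$ *resolved* if there is a non-oscillating sequence $(\xi_k)$ with

$$|x_k-\xi_k|=o(\mathrm{dist}(x_k,S)).$$

We show by induction on $d=\dim S$ that every $S$ is resolved. Taking $S=\mathbb R^n$ then gives a contradiction.

If $S$ is resolved, then $\mathrm{dist}(\xi_k,S)=(1+o(1))\,\mathrm{dist}(x_k,S)$. This distance is eventually positive, since otherwise $x_k=\xi_k$ eventually. Moreover, $\mathrm{dist}(x_k,S')/\mathrm{dist}(x_k,S)$ has a limit in $[0,+\infty]$ for every non-empty definable $S'$, as it does along $(\xi_k)$. It follows that finite unions of resolved sets are resolved.

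A set whose closure misses $x^\star$ is resolved by $\xi_k=x^\star$. We may thus assume that $S$ is bounded. Decompose it into cells with almost constant tangent space, apply Fact A.2, and take relative interiors. This reduces us to the case where $S$ is, after a rotation, the graph of a 1-Lipschitz $C^3$ map over an open set $O\subset\mathbb R^d$, and its tangent projectors $P(\cdot)$ satisfy

$$|P(s'')(s-s')|\ge0.9\,|s-s'|\qquad(s,s',s''\in S).\tag{C.2}$$

We may assume that $r_k=\mathrm{dist}(x_k,S)\to0$. We may also assume that

$$r_k=o(\mathrm{dist}(x_k,Z))\quad\text{for every non-empty definable }Z\text{ with }\dim Z<d,\tag{C.3}$$

since otherwise a sequence resolving $Z$ resolves $S$. Let $p_k$ be a nearest point to $x_k$ in the closure of $S$. By (C.3), $p_k\in S$ for large $k$.

Let a bar denote projection on $\mathbb R^d$, and let $Z_0\supset\partial O$ be closed and definable, of dimension less than $d$. Apply (C.3) and the induction hypothesis to the part of the closure of $S$ above $Z_0$. For some non-oscillating $(\xi_k)$,

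$$r_k+|\bar p_k-\bar\xi_k|=o(\mathrm{dist}(\bar p_k,Z_0)),\tag{C.4}$$

and this distance is positive. We can let $Z_0$ contain the boundary of any given definable subset of $O$. Hence $(p_k)$ is non-oscillating and follows an end $\mathfrak p$ of $S$; this is trivial for $d=0$. In particular, $r_k$ is not eventually zero.

Let $\mathcal U$ be the set of positive germs $M$ at $\mathfrak p$ with $r_k=o(M(p_k))$, and $\mathcal L$ the set of all other non-negative germs. Both sets are stable under positive multiples. By cell decomposition, the sets

$$\{(b,\rho):b\in Q,\ M_1(b)<\rho<M_2(b)\},\qquad Q\in\mathfrak p,\ M_1\in\mathcal L,\ M_2\in\mathcal U,$$

generate an end $\mathfrak q$ of $S\times]0,1[$.

**Lemma C.1.** (i) *Let $(b,\rho)\to\mathfrak q$, or let $b\to\mathfrak p$ and $\rho=M(b)$ with $0\ne M\in\mathcal L$. The points of $S$ within $O(\rho)$ of $b$ tend to $\mathfrak p$. On them, every germ satisfies $\rho|\nabla c|=o(|c|)$, and every bounded germ is $o(1/\rho)$-Lipschitz.*

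(ii) *Every non-zero germ at $\mathfrak q$ satisfies $|c|\asymp A(b)\rho^q$ for some germ $A$ and exponent $q$. Moreover $\rho|\nabla c|=O(|c|)$ and $\rho|\nabla_bc|=o(|c|)$, and $\rho|\nabla c|=o(1)$ if $c$ is bounded.*

**Proof.** By (C.4), the distance to any $Z_0$ belongs to $\mathcal U$, so $\rho$ is negligible compared with it. Apply Lemma A.3(ii) to $c$, or to $c-\lim c$, to get (i).

Near $\mathfrak p$, a definable subset of $S\times\mathbb R$ of dimension at most $d$ is a finite union of graphs of germs. The ratio of each of these germs to $\rho$ tends to $0$ or $\pm\infty$. By (i), the subset is at distance $\gtrsim\rho$ from $(b,\rho)$. Lemma A.3(ii) gives $\rho|\nabla c|=O(|c|)$, hence also the last claim. In Fact A.1, the centre is likewise negligible or dominant compared with $\rho$. So $|c|=A(b)\rho^q\omega$ with $\omega\asymp1$, and the bound on $\nabla_bc$ follows. ☐

We use this lemma constantly. In particular, $P$ is $o(1/\rho)$-Lipschitz on the balls in (i). For $0\ne M\in\mathcal L$ we have $\nabla M\to0$. We let $Q_M$ be a member of $\mathfrak p$ such that $M$ varies by at most a factor 2 within distance $M(b)$ of any $b\in Q_M$.

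### C.2 Splitting a step

A *split step* is a step written as $x^-=b^-+\delta^-$ and $x=b+\delta$, with

$$b^-,b\in S,\qquad P(b^-)\delta=0,\qquad P(b)\delta^-=0.\tag{C.5}$$

Thus each displacement is normal to $S$ at the *other* base point. Write $\delta=r\theta$ and $\delta^-=r^-\theta^-$ with unit vectors $\theta,\theta^-$. Put $\mathbf x=(b,\delta)$, $\mathbf x^-=(b^-,\delta^-)$ and

$$J=f(x)+\langle b-b^-,\delta\rangle .$$

Substituting in (C.1) and in the formula for $\mathrm df$, and using (C.5), gives

$$\mathrm dJ=\langle\mathbf x^--\mathbf x,\mathrm d\mathbf x\rangle,\tag{C.6}$$

$$\tilde J-J\ge\tfrac12|\mathbf x-\mathbf x^-|^2-\tfrac12|\tilde{\mathbf x}-\mathbf x^-|^2+\langle b^--\tilde b^-,\tilde\delta\rangle+\langle\tilde b-b,\delta^-\rangle.\tag{C.7}$$

For large $k$, the step $(x_{k-1},x_k)$ has a splitting $z_k$ with $|b-p_k|=o(r_k)$ and $|b^--p_{k-1}|=o(r_{k-1})$. To see this, let $P_\infty=\lim_{\mathfrak p}P$. Parametrize $b$ by $v=P_\infty(b-p_k)$ with $|v|\le r_k$, and $b^-$ likewise. Then $v+P_\infty P(b^-)(x_k-b)=o(r_k)$, and the symmetric expression is $o(r_{k-1})$. Brouwer's theorem gives a fixed point of this pair of maps, which solves (C.5).

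**Lemma C.2.** *As $(b,\rho)\to\mathfrak q$, split steps with the same $b$ and with $r,\tilde r\le\rho$ satisfy $|b^--\tilde b^-|=o(r^-+\tilde r^-)$.*

**Proof.** Put $H=J+r^2/2$. Using (C.7) in both directions,
$$|H-\tilde H|\lesssim\rho\,(r^-+\tilde r^-+|b^--\tilde b^-|).$$
By (C.6), $\mathrm dH=\langle b^--b,\mathrm db\rangle+\langle\delta^-,\mathrm d\delta\rangle$. Differentiate $H-\tilde H$ with respect to $b$ along a definable section of such pairs. Lemma C.1(ii) gives $|P(b)(b^--\tilde b^-)|=o(r^-+\tilde r^-+|b^--\tilde b^-|)$. Conclude by (C.2) and the section principle. ☐

### C.3 The size of successive displacements

For $0\ne M\in\mathcal L$, put $X_k=r_k/M(p_k)$. A *run* is a maximal interval of indices on which $X_k>1$.

**Lemma C.3.** *One of the following holds.*

(a) *$(X_k)$ is bounded for some $0\ne M\in\mathcal L$.*

(b) *$(p_k,r_k)$ follows $\mathfrak q$, and $r_{k-1}\asymp g(p_k,r_k)$ for a positive germ $g$ at $\mathfrak q$.*

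(c) *$\mathcal L\ne\{0\}$, and there is a positive germ $g$ at $\mathfrak q$ such that the following holds for all large enough $M\in\mathcal L$, with constants independent of $M$.*

- *$(X_k)$ is unbounded, and $X_k\le1$ infinitely often.*
- *On every late run whose maximum is large enough, $X_k\lesssim1$ at both ends, and consecutive indices satisfy $X_{k-1}\asymp X_k$ and $r_{k-1}\asymp g(p_k,r_k)$.*
- *For fixed $\lambda$, split steps with $b\to\mathfrak p$, $1\le r/M(b)\le\lambda$ and $r^-\asymp g(b,r)$ satisfy $b^-\to\mathfrak p$ and $r^-/M(b^-)\asymp r/M(b)$, with constants independent of $\lambda$.*

**Proof.** By Lemma C.2 there is $M_2\in\mathcal U$ such that split steps with the same $b$ near $\mathfrak p$ and $r,\tilde r\le M_2(b)$ satisfy

$$|b^--\tilde b^-|\le(r^-+\tilde r^-)/10.\tag{C.8}$$

Cover the unit sphere by finitely many definable sets $\Theta_l$ of diameter at most $1/10$. Let $\varrho_l(b,\rho)$ be the infimum of $r^-$ over split steps with base $b$, $\rho\le r\le M_2(b)$ and $\theta\in\Theta_l$. This is non-decreasing in $\rho$. Near $\mathfrak q$ it is therefore $0$, $+\infty$, or comparable to $g_l=A_l(b)\rho^{q_l}$ with $q_l\ge0$.

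If $r_k>0$, choose $l(k)$ with $\theta(z_k)\in\Theta_{l(k)}$. By definition, $\varrho_{l(k)}(b,r)\le r^-$ at $z_k$. Now take $z=z_{k+1}$, for which $\theta^-=\theta(z_k)+o(1)$. Let $\tilde z$ have the same $b$, with $\tilde\theta\in\Theta_{l(k)}$, $\tilde r>0$ and $10r\le\tilde r\le M_2(b)$. By (C.8),

$$0\le\langle\tilde x^--x^-,\tilde\delta-\delta\rangle\le1.1\tilde r\big(\tilde r^-+(r^-+\tilde r^-)/10\big)-0.85\,\tilde rr^-,$$

so $r^-\le2\tilde r^-$. These two bounds exclude $\varrho_{l(k)}\in\{0,+\infty\}$ and give

$$g_{l(k)}(p_k,r_k)\lesssim r_{k-1},\qquad r_k\lesssim g_{l(k)}(p_{k+1},\rho)\quad(\rho\ge r_{k+1}),\tag{C.9}$$

for large $k$, whenever $(p_k,r_k)$ and $(p_{k+1},\rho)$ lie in a suitable member of $\mathfrak q$. On a small enough member, (C.9) forces $g_{l(k+1)}=O(g_{l(k)})$ as germs. So the order of magnitude of $g_{l(k)}$, which takes finitely many values, does not increase while the sequence stays in that member.

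If $(p_k,r_k)$ follows $\mathfrak q$, this order stabilizes and (b) holds. This is the case when $\mathcal L=\{0\}$, since (C.9) then shows that $r_k>0$ implies $r_{k-1}>0$.

Assume now that $(p_k,r_k)$ does not follow $\mathfrak q$ and that (a) fails. Then the first item of (c) holds. For $b$ near $\mathfrak p$, choose definably a split step with base $b$, $\tilde r\le M_2(b)$, $\tilde b^-\in Q_M$ and $\tilde r^-\le2M(\tilde b^-)$. This is possible because infinitely many $z_k$ qualify. Put $M^\flat(b)=M(\tilde b^-)$. Comparing with $z_k$ through (C.8) shows that $M(p_{k-1})\asymp M^\flat(p_k)$, and that $\tilde b^-\to\mathfrak p$ as $b\to\mathfrak p$.

Let $\alpha_l(b)=g_l(b,M(b))/M^\flat(b)$. On a late run $[i,j]$, (C.9) reads

$$\alpha_{l(k)}(p_k)X_k^{q_{l(k)}}\lesssim X_{k-1},\qquad X_k\lesssim\alpha_{l(k)}(p_{k+1})\max\{1,X_{k+1}\}^{q_{l(k)}}.$$

Thus $\alpha_{l(i)}\lesssim1\lesssim\alpha_{l(j)}$ near $\mathfrak p$, with constants independent of $M$. For $M$ large this forces $g_{l(i)}=O(g_{l(j)})$ at $\mathfrak q$. Hence all $g_{l(k)}$ on the run are comparable. They have a common exponent $q$, and $\alpha_{l(k)}\asymp1$.

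At the maximum of $X_k$ on the run, the first inequality bounds $X_k$ if $q>1$, and the second does so if $q<1$. A run with a large maximum therefore has $q=1$ and $g_{l(k)}\asymp\rho M^\flat/M$. Let $g$ be one such $g_l$. The last two items of (c) follow, using (C.8) for the third. The same $g$ serves for larger $M$, since their runs lie inside those of $M$. ☐

### C.4 Two descent systems

In both systems below we write $m=m(a)$ and $m^-=m(a^-)$, and we say that $z$ succeeds $z'$ when $x^-=x'$. We set

$$\Gamma(a^-,y^-,a,y)=\tfrac12|a-a^-|^2+\tfrac12m(a)m(a^-)|y-y^-|^2.$$

**The polar system** In cases (b) and (c), the states are the split steps with $0<r,r^-<1$ and $r^-\asymp g(b,r)$. The constants are fixed so as to include the steps of Lemma C.3. The end is $\mathfrak q$, and

$$a=(b,r),\quad a^-=(b^-,r^-),\quad m(a)=r,\quad y=\theta,\quad y^-=\theta^-,\quad\mathcal J=J.$$

Here $\frac12|\mathbf x-\mathbf x^-|^2=\Gamma$.

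**The weighted system** Fix $0\ne M\in\mathcal L$ and a bound $\lambda'$. The end is $\mathfrak p$, and $m=M$. A state is a split step together with points $a=s\in S$ and $a^-=s^-\in Q_M$. These define $y=(y_1,y_2)$ and $y^-$ by

$$\mathbf x=(s,0)+M(s)y,\qquad\mathbf x^-=(s^-,0)+M(s^-)y^-.$$

We require $|y|,|y^-|\le\lambda'$, $|y_1|,|y_1^-|\le1$, and

$$P(s^-)y_1+\tfrac12|y|^2\nabla M(s^-)=0,\qquad P(s)y_1^-+\tfrac12|y^-|^2\nabla M(s)=0.\tag{C.10}$$

Since $\nabla M\to0$, the fixed point argument of Section C.2 solves (C.10) whenever $b,b^-\to\mathfrak p$ and $r/M(b)$, $r^-/M(b^-)$ are bounded. By (C.2), $y_1$ and $y_1^-$ are then $o(1)$. We fix a definable choice of $(s^-,s)$ as a function of $(b^-,r^-,b,r)$, independent of $\lambda'$, and use it to regard split steps as weighted states. Put

$$\Omega(s^-,s,y)=M(s)\big[\langle s-s^-,y_1\rangle+\tfrac12(M(s)-M(s^-))|y|^2\big],\qquad\mathcal J=J+\Omega(s^-,s,y).$$

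Expanding the square shows that, for all values of the variables,

$$\tfrac12|\mathbf x-\mathbf x^-|^2=\Gamma+\Omega(s^-,s,y)+\Omega(s,s^-,y^-).\tag{C.11}$$

The equations (C.10) say exactly that each $\Omega$ in (C.11) is stationary along $S$ in its first argument.

**Lemma C.4.** *Consider either system, and suppose that every member of the end contains both $a$ and $a^-$ for some state. Fix $A\ge4$. There are germs $\kappa\asymp mm^-$ and $\mathcal J_0$ such that*
$$W=(\mathcal J+mm^-w^2/A-\mathcal J_0)/\kappa$$
*defines a descent system, for a suitable $\nu$. In a fibre,*

$$|a^--\tilde a^-|\lesssim m^-\big(w+\tilde w+|\mathcal J-\tilde{\mathcal J}|/\kappa\big).\tag{C.12}$$

*In the weighted system, also $|y_1-y_1^-|\le N(z)+o(w)$ for some gauge $N$.*

**Proof.** By (C.6), (C.11) and stationarity, in both systems

$$\mathrm d\mathcal J=\langle a^--a,\mathrm da\rangle+mm^-\langle y^--y,\mathrm dy\rangle-\tfrac12m^-w^2\,\mathrm dm.\tag{C.13}$$

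*Bounds in a fibre.* We claim that $m^-\asymp\tilde m^-$, $|a^--\tilde a^-|\lesssim m^-$ and $|\mathcal J-\tilde{\mathcal J}|\lesssim mm^-$. For the polar system, this follows from Lemma C.2 and its proof. For the weighted system, (C.7) and (C.11) give
$$|\mathcal J-\tilde{\mathcal J}|\lesssim m(m^-+\tilde m^-+|s^--\tilde s^-|).$$
Differentiating along sections with (C.13) and Lemma C.1(i) gives $|s^--\tilde s^-|=o(m^-+\tilde m^-)$. The claim follows because $s^-,\tilde s^-\in Q_M$.

Let $\kappa$ and $\mathcal J_0$ be the values of $mm^-$ and $\mathcal J$ along a section. Then $W$ is bounded. Given a member $Q$, consider the definable set of $a$ whose whole fibre has $a^-\in Q$. By the claim and the hypothesis, it meets every member. Hence $a^-$ tends to the end.

Differentiate $\mathcal J-\tilde{\mathcal J}$ along sections once more, using $m|\nabla c|\lesssim|c|$ and (C.2). This gives (C.12), and then (**D.2**) by Lemma C.1. Axiom (**D.1**) follows from (C.13), with $Y$ a multiple of $(y,y^-,mm^-/\kappa)$.

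*Descent.* Consider two states, not necessarily in one fibre, with $m\asymp\tilde m$, $m^-\asymp\tilde m^-$ and
$$D=|a-\tilde a|/m+|a^--\tilde a^-|/m^-+|y-\tilde y|+|y^--\tilde y^-|=O(1).$$
By (C.5) and Lemma C.1, the two inner products in (C.7) are $o(\kappa D^2)$. By stationarity, so are $\Omega(\tilde s^-,\tilde s,\tilde y)-\Omega(s^-,\tilde s,\tilde y)$ and $\Omega(s,s^-,y^-)-\Omega(\tilde s,s^-,y^-)$. Therefore

$$\tilde{\mathcal J}-\mathcal J\ge\Gamma(a^-,y^-,a,y)-\Gamma(a^-,y^-,\tilde a,\tilde y)-o(\kappa D^2).\tag{C.14}$$

In a fibre, the difference of the $\Gamma$'s is $\frac12mm^-(w^2-|y^--\tilde y|^2)$. Also $D\lesssim w+\tilde w+|y^--\tilde y|+|W-\tilde W|$ by (C.12). The term $mm^-w^2/A$ in $W$ lets us absorb the error, and (**D.3**) follows.

*Successive states.* Put $\nu_0=|P(b)-P(b^-)|$. If $z$ succeeds $z'$, then $\delta'-\delta^-=b^--b'$. By (C.2) and (C.5),
$$|\mathbf x'-\mathbf x^-|\lesssim r'|P(b)-P(b'^-)|\le r'(\nu_0+\nu_0')+o(|b'-b^-|),$$
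and the last term can be absorbed. This gives (**D.4**) and (**D.5**) for the polar system, with $\nu=C\nu_0$.

For the weighted system, put $\Pi=(P,\nabla M)$. Let $(s,y)$ and $(\hat s,\hat y)$ represent points $\mathbf x$ and $\hat{\mathbf x}$, with $|s-\hat s|\lesssim M$. Suppose that they solve the first equation of (C.10) with $\sigma$ and $\hat\sigma$, respectively, in place of $s^-$. Then

$$|s-\hat s|/M+|y-\hat y|\lesssim|\mathbf x-\hat{\mathbf x}|/M+|\Pi(\sigma)-\Pi(\hat\sigma)|.\tag{C.15}$$

Indeed, subtracting the equations gives $|P(\sigma)(y_1-\hat y_1)|\lesssim|\Pi(\sigma)-\Pi(\hat\sigma)|+o(|y-\hat y|)$. On the other hand, $M(y-\hat y)=(\hat s-s,0)+\mathbf x-\hat{\mathbf x}+o(|s-\hat s|)$, and (C.2) applies.

Use (C.15) for $\mathbf x'$ and $\mathbf x^-$, and absorb $|\Pi(s')-\Pi(s^-)|=o(|s'-s^-|/M)$. This gives (**D.5**) with $\nu=C(\nu_0+|\Pi(s)-\Pi(s^-)|)$.

Finally, apply Lemma A.4 to the sets $\{((b-s)/M(s),P(b)):b\in S,\ |b-s|\le M(s)\}$. It yields $\hat b\in S$ with
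$$|(\hat b-s)/M(s)-y_1^-|+|P(\hat b)-P(b^-)|\le N(z).$$
Hence $\nu_0\le N(z)+o(N(z)+w)$, which proves (**D.4**). By (C.2) for the chord $\hat b-b$, and then (C.10),
$$|y_1-y_1^-|\lesssim N(z)+|P(s)(y_1-y_1^-)|\lesssim N(z)+|\Pi(s)-\Pi(s^-)|+o(w).\qquad☐$$

**Cases (a) and (b)** In case (a), the tail of $(z_k)$ consists of successive weighted states. By Proposition B.2(ii), $\sum(w+\nu)<\infty$, so $y_2(z_k)$ converges to some $v$. We have $v\ne0$ because $M\notin\mathcal U$. Then $\xi_k=p_k+M(p_k)v$ resolves $S$.

In case (b), the polar system shows in the same way that $\theta(z_k)$ converges to some $v$. Since $(p_k,r_k)$ follows $\mathfrak q$, the sequence $\xi_k=p_k+r_kv$ is non-oscillating, and it resolves $S$.

### C.5 Case (c) does not occur

Assume (c). We show that the sequence would have to climb in the weighted level between two runs.

Apply Proposition B.2 to the polar system, with $A=4$. The hypothesis of Lemma C.4 holds because (c) is valid for all large $M$. Zones and $e$ will refer to this system. Then fix $M\in\mathcal L$ so large that the polar estimates apply to all late runs, and to all states with $b$ near $\mathfrak p$ and $X=r/M(b)$ in a bounded subset of $[1,+\infty[$.

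We shall fix large constants $A$, $X_0$ and $\lambda$, in this order. In this subsection, the constants in $\lesssim$ and $\asymp$ do not depend on them, whereas $O$ and $o$ refer to $b\to\mathfrak p$ with all three fixed.

Take $\lambda'$ so large that polar states with $1\le X\le\lambda$ are weighted states. From now on, $y,w,m,\kappa,\mathcal J$ refer to the weighted system, with parameter $A$. Evaluating a germ at $s$ rather than at $b$ changes it by a factor $1+o(1)$. Put

$$\Lambda=\log(|y_2^-|/|y_2|),\qquad\hat e=e+|y_1-y_1^-|.$$

Then $|\Lambda|\lesssim1$, $w\lesssim X(|\Lambda|+\hat e)$ and $rr^-\asymp\kappa X^2$.

*Step 1: states with the same $(b,r)$.* For two such states, let $\varepsilon_1=|(b^-,r^-)-(\tilde b^-,\tilde r^-)|/r^-$. Estimate (C.15) also holds with $r$ in place of $\delta$. Applying it at both ends of the step gives

$$|s-\tilde s|/m+|y_1-\tilde y_1|+\big||y_2|-|\tilde y_2|\big|=o(\varepsilon_1),\qquad|s^--\tilde s^-|=O(m^-\varepsilon_1).\tag{C.16}$$

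With the polar form of (C.12), we get $|\Lambda-\tilde\Lambda|\lesssim\varepsilon_1\lesssim e+\tilde e+|J-\tilde J|/(rr^-)$. For states in the same zone, Proposition B.2(i) gives

$$|J-\tilde J|\lesssim\kappa X^2(e+\tilde e),\qquad|\Lambda-\tilde\Lambda|\lesssim e+\tilde e.\tag{C.17}$$

*Step 2: radial states.* For each zone $j$, choose definably a state $\zeta_j(b,X)$ in that zone with $\Lambda\ne0$, where one exists, such that $\hat e/|\Lambda|$ is within $M(b)$ of its infimum. Write $\Lambda_j=\Lambda(\zeta_j)$.

We apply Lemma A.3(i) in the variable $X$. Its exceptional values are finitely many germs at $\mathfrak p$; take $X_0$ beyond twice their finite limits. For each $\lambda$ and for $b$ near $\mathfrak p$, $\zeta_j$ is then either nowhere defined on $[X_0,\lambda]$, or $C^1$ there. In the latter case

$$|\partial_Xc|\lesssim|c|/X\quad\text{for }c=\Lambda,\ |y_2|-X,\text{ and the components of }\theta,\ y_1,\ (s-b)/M(b).\tag{C.18}$$

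Call a state *radial* if $\Lambda\ne0$ and $\hat e\le|\Lambda|/A$. Enlarge $X_0$ so that, along each $\zeta_j$, the inequality $\hat e\le2|\Lambda|/A$ holds on all of $[X_0,\lambda]$ or nowhere on it.

If zone $j$ contains a radial state in this range, the first alternative holds. By (C.17), every radial state of the zone then has $\Lambda/\Lambda_j\in[\frac12,2]$. Call such a zone *inward* if $\Lambda_j>0$ and *outward* if $\Lambda_j<0$.

*Step 3: crossings.* Consider the late runs on which $X_k$ exceeds $\lambda/5$. The steps between the last such index of one run and the first such index of the next form a weighted chain. Along it, $\sum(\nu+|y_1-y_1^-|)=o(1)$ by Proposition B.2(ii) and Lemma C.4.

This chain begins with a downward crossing of $[2X_0,\lambda/5]$ and ends with an upward one. On each crossing $\sum\hat e\lesssim1$, by the polar system. By telescoping and (**D.5**), $\pm\sum\Lambda\ge\log(\lambda/X_0)-C$, with the plus sign for the downward crossing. The non-radial states contribute at most $CA$.

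For $\lambda$ large, each downward crossing therefore has an inward zone whose radial states carry $\sum\Lambda\ge1$. Likewise, each upward crossing has a radial state in an outward zone. Select one such zone for each crossing.

Within a run the zone never goes up, so the selected outward zone is strictly above the selected inward zone. There are finitely many zones. Hence there are an inward zone $j$ and a *higher* outward zone $i$ such that infinitely many of our weighted chains begin with $j$ and end with $i$.

*Step 4: comparison of the levels.* The map $b\mapsto s(\zeta_j(b,\lambda/2))$ moves points by $O(M)$. So it, and any definable right inverse, send sequences following $\mathfrak p$ to sequences following $\mathfrak p$. It is therefore a bijection between two members. Let $\zeta(s)$ be the state $\zeta_j(b,\lambda/2)$ with weighted base $s$, and put

$$L(s)=\mathcal J(\zeta(s)),\qquad\Lambda_*=\Lambda(\zeta(s))>0,\qquad E=\mathcal J-L(s).$$

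Along $\zeta_j(b,\cdot)$ and $\zeta_i(b,\cdot)$, we claim that

$$\partial_XE=\omega\,\kappa X\Lambda+o(\kappa\Lambda_*+|E|),\qquad\omega\asymp1.\tag{C.19}$$

Indeed, (C.13) along $\zeta$ and (C.12) give $|P(s)(s^--s)-\nabla L|=O(m^-(w+\Lambda_*+|E|/\kappa))$. By (C.18), $\partial_Xs=o(m)$ and
$$\big|\langle y^--y,\partial_Xy\rangle-X(\exp\Lambda-1)\big|\le CX\hat e+o(|\Lambda|).$$
Inserting these in (C.13) proves (C.19) for $A$ large.

Next, for two states with the same $(b,r)$, both satisfying $\hat e\le2|\Lambda|/A$, we claim that

$$\tilde E-E=\tilde J-J+o(\kappa\varepsilon),\qquad\varepsilon=|\Lambda|+|\tilde\Lambda|+\Lambda_*+(|E|+|\tilde E|+|\tilde J-J|)/\kappa.\tag{C.20}$$

Here $\varepsilon=O(1)$ and $\varepsilon_1=O(\varepsilon)$. By (C.16), $|s-\tilde s|=o(m\varepsilon)$. By (C.16) and (C.12), the points $s^-$ of the four states $z,\tilde z,\zeta(s),\zeta(\tilde s)$ are within $O(m^-\varepsilon)$ of one another. Let $\chi=\frac12|s-s^-|^2-\frac12|\tilde s-s^-|^2$.

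Write (C.11), with $r$ in place of $\delta$, for the two representations of the common point $(b,r)$. With (C.16) and stationarity, this gives
$$\Omega(\tilde s^-,\tilde s,\tilde y)-\Omega(s^-,s,y)=\chi+o(\kappa\varepsilon).$$
The coordinates $y,y^-$ of $\zeta(s)$ and $\zeta(\tilde s)$ differ by $o(\varepsilon)$, by Lemma C.1. Applying (C.14) to these two states in both orders gives $L(\tilde s)-L(s)=\chi+o(\kappa\varepsilon)$. Subtracting proves (C.20).

*Step 5: the contradiction.* By (C.18), $\Lambda_j$ and $\Lambda_i$ change by a bounded factor when $X$ is doubled. Along $\zeta_j$ we have $E=0$ at $X=\lambda/2$. Integrating (C.19) gives $E=O(\kappa\Lambda_*)$ and

$$E\le-c_0\kappa X^2\Lambda_j\quad(X\le\lambda/4),\qquad E\ge c_0\kappa\Lambda_*\quad(X=\lambda).$$

By (C.17) and (C.20), for $A$ large, radial states of zone $j$ with $X_0\le X\le\lambda/4$ satisfy

$$E+mm^-w^2/A\le0,\qquad|E|/\kappa+w+\Lambda=O(\Lambda_*).\tag{C.21}$$

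Since zone $i$ is above zone $j$, we have $J(\zeta_i)-J(\zeta_j)\ge-C\kappa\lambda^2|\Lambda_i|/A$ at $X=\lambda$. By (C.20),
$$E(\zeta_i)\ge c_0\kappa\Lambda_*-C\kappa\lambda^2|\Lambda_i|/A\qquad\text{at }X=\lambda.$$
Integrate (C.19) backwards along $\zeta_i$, where $\Lambda_i<0$. The interval $[\lambda/2,\lambda]$ compensates the negative term. For $X\le\lambda/4$, we get $E(\zeta_i)\ge c_0\kappa(\Lambda_*+X^2|\Lambda_i|)$. By (C.17) and (C.20) again, radial states of zone $i$ with $X_0\le X\le\lambda/4$ satisfy

$$E\ge c_0\kappa\Lambda_*.\tag{C.22}$$

Apply Proposition B.2(iii) to the weighted system, with the germs $(L-\mathcal J_0)/\kappa$ and $c_0\Lambda_*$. By (C.21) and (C.22), the chains of Step 3 rule out the first alternative. The second alternative and (C.21) give $\Lambda=O(N(z))$ at the radial states of zone $j$. Their sum over a late downward crossing is then $o(1)$ by Proposition B.2(ii), whereas it is at least 1.

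Thus case (c) is impossible, and $S$ is resolved. This completes the induction and the proof of Theorem 2.2. ☐
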